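\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{From Gale--Robinson and DTKQ equations of any order\\ to periodic Laurent recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamad and van der Kamp factorised the iterates of several integrable recurrences of low order and arrived at Laurent recurrences with periodic coefficients. We extend this to two infinite families. For every Gale--Robinson recurrence the factors obey the same recurrence with periodic coefficients. When all three products are present we give the period in closed form, and we prove a conjecture of Can on the denominators. The formula gives 8, 7, 20, 15 for Somos-4, 5, 6, 7. For the DTKQ-$N$ equation, with any $N\geq2$, we factorise all iterates into irreducible polynomials. These satisfy a recurrence of order $N+3$ which has coefficients of period $N^2+N+4$ and a strong Laurent property. This settles the conjecture and the question left by Hamad and van der Kamp, and it yields the exact degree of every iterate.
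\end{abstract}

\section{Introduction}
Let $u_1,\ldots,u_N$ be indeterminates, and let further terms be produced by a rational recurrence
\begin{equation}\label{rec}
u_{n+N}=F(u_n,\ldots,u_{n+N-1}).
\end{equation}
When the only denominators that appear are monomials in the initial values, the recurrence has the {\em Laurent property}. The standard examples are the Gale--Robinson recurrences
\begin{equation}\label{GR}
\tau_n\tau_{n+k}=\alpha\,\tau_{n+p}\tau_{n+q+r}+\beta\,\tau_{n+q}\tau_{n+p+r}+\gamma\,\tau_{n+r}\tau_{n+p+q},\qquad k=p+q+r,
\end{equation}
where $p,q,r$ are positive integers and $p\neq q$. The triples $(1,2,1)$, $(1,2,2)$, $(1,2,3)$, $(1,2,4)$ give Somos-4, 5, 6, 7 (in the first two cases two of the products coincide). Setting $\gamma=0$ gives all Gale--Robinson recurrences with two products on the right. Fomin and Zelevinsky \cite[Theorems 1.4 and 1.8]{FZ} proved that each $\tau_n$ is a Laurent polynomial in $\tau_0,\ldots,\tau_{k-1}$ over $\Z[\alpha,\beta,\gamma]$.

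Hamad and van der Kamp \cite{HK} constructed Laurent recurrences by {\em recursive factorisation}: one removes from each iterate the factors met before, and derives a recurrence for what is left. From Somos-4, Somos-5 and the related QRT maps they obtained Somos recurrences with coefficients of period 8 and 7. They also treated the cases $N=2,3$, with $\beta=0$, of the DTKQ equation
\begin{equation}\label{DTKQ}
(u_n+u_{n+1}+\cdots+u_{n+N}+\beta)\,u_{n+1}\cdots u_{n+N-1}=\alpha ,
\end{equation}
which comes from \cite{DTKQ}, the parameter $\beta$ being added in \cite{HKQ}. For $N=3$ their result rests on the conjecture that the multiplicity of $u_2$ in $u_n$ runs periodically through $0,1,0,-1,-1,2,-1,-1$. They also asked for a strong Laurent property, in the spirit of \cite{HS}, which accounts for the factors being polynomials.

Both families have been studied since. The degrees of (\ref{GR}) grow at most quadratically \cite{Mas,GP}. The exponents in the denominators solve an ultra-discrete recurrence \cite{FH}. They were calculated for Somos-4, 5, 6, 7 by Bykovskii, Romanov and Ustinov \cite{BRU}, and in further cases by Romanov \cite{Rom}; see also \cite{Ust}. The most general formulae known to us are those of Can \cite{Can}, who dealt with $(p,q)=(1,2)$ and stated a conjecture for all $p<q<r$ with $\gcd(p,q,r)=1$. Recursive factorisation was extended to the symmetric QRT maps in \cite{HHKQ}. For (\ref{DTKQ}), Hone, Kouloukas and Quispel \cite{HKQ} found an autonomous Laurent recurrence for every $N$, and used its ultra-discrete analogue to confirm quadratic growth. That Laurent property allows arbitrary powers of $u_2,\ldots,u_{N-1}$ in the denominators, and as far as we know their multiplicities in $u_n$ have not been determined.

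In section \ref{SGR} we treat all recurrences (\ref{GR}), with arbitrary monomials as initial values. We prove that removing the monomial factor from each $\tau_n$ always leads to a recurrence
\begin{equation}\label{GRP}
c_nc_{n+k}=\alpha_n c_{n+p}c_{n+q+r}+\beta_n c_{n+q}c_{n+p+r}+\gamma_n c_{n+r}c_{n+p+q}
\end{equation}
with periodic coefficients. When $\gamma\neq0$ and the initial values are independent variables, we show that the coefficients have period
\begin{equation}\label{Lam}
\Lambda=M\left(1+\frac{p}{\lcm(q,r)}+\frac{q}{\lcm(p,r)}+\frac{r}{\lcm(p,q)}\right),\qquad M=\lcm(p,q,r).
\end{equation}
The periods 8 and 7 of \cite{HK} are the values at $(1,2,1)$ and $(1,2,2)$. We deduce Can's conjecture in full. For $\gamma=0$ and $r\notin\{p,q\}$ we prove periodicity but give no formula for the period.

In section \ref{SGEN} we show, for a class of recurrences containing the equations factorised in \cite{HK}, that recursive factorisation gives a Laurent recurrence whenever the singularity pattern is finite. In section \ref{SD} we apply this to (\ref{DTKQ}). For every $N\geq2$ we obtain
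\begin{equation}\label{fac}
u_n=\epsilon_n\frac{z_nz_{n-3}}{z_{n-1}z_{n-2}},\qquad \epsilon_n=\prod_{j=2}^{N-1}u_j^{\zeta^j_n},
\end{equation}
where $z_{N+1},z_{N+2},\ldots$ are distinct irreducible polynomials and the $\zeta^j_n$ are explicit integers with period $N^2+N+4$ in $n$. The resulting recurrence
\begin{equation}\label{ZR}
\sum_{i=0}^{N}\epsilon_{n+i}\frac{z_{n+i}z_{n+i-3}}{z_{n+i-1}z_{n+i-2}}+\beta
=\frac{\alpha}{\epsilon_{n+1}\cdots\epsilon_{n+N-1}}\,\frac{z_nz_{n+N-3}}{z_{n-2}z_{n+N-1}}
\end{equation}
has a Laurent property strong enough to imply that the $z_n$ are polynomials. The conjecture of \cite{HK} is the case $N=3$ of our formula for $\zeta^j_n$. We end with the exact degree of $u_n$.

\section{From Gale--Robinson recurrences to Gale--Robinson recurrences with periodic coefficients}\label{SGR}
In this section $\alpha,\beta$ are indeterminates, and $\gamma$ is either an indeterminate or zero. We put $I=\{p,q,r\}$ in the first case and $I=\{p,q\}$ in the second. Sequences are indexed by $\Z$, and $T$ denotes the shift $n\mapsto n+1$.

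\subsection{Periodicity of the coefficients}
Let $\tau_0,\ldots,\tau_{k-1}$ be Laurent monomials in some variables $f_i$. For instance, $(1,1,f_1,f_1^2f_2)$ corresponds to the QRT map for $f_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$ associated with Somos-4. By the Laurent property and the reversibility of (\ref{GR}),
\[
\tau_n=c_n\prod_i f_i^{-t_n(i)},
\]
where $c_n$ is a polynomial divisible by no $f_i$, and $c_0=\cdots=c_{k-1}=1$. We fix $i$ and write $t_n$ for $t_n(i)$, the pole order of $\tau_n$ along $f_i=0$. All $\tau_n$ are subtraction-free expressions, and the pole order of a sum of such expressions is the largest of their pole orders. Hence
\begin{equation}\label{trop}
t_n+t_{n+k}=\max_{s\in I}\,(t_{n+s}+t_{n+k-s}).
\end{equation}
Every integer solution of (\ref{trop}) arises in this way. In terms of
\[
A^s=(T^s-1)(T^{k-s}-1)\,t
\]
the equation reads $\min_{s\in I}A^s_n=0$. Substitution in (\ref{GR}) gives (\ref{GRP}), with
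\begin{equation}\label{coef}
\alpha_n=\alpha\prod_if_i^{A^p_n(i)},\qquad \beta_n=\beta\prod_if_i^{A^q_n(i)},\qquad \gamma_n=\gamma\prod_if_i^{A^r_n(i)}.
\end{equation}

We will bound these exponents with the help of an integral whose terms are all positive. The integral comes from a conservation law of Maruno and Quispel \cite{MQ}, and our use of it resembles the propagation of hive inequalities in \cite{KTW}. Put
\[
F^s_n=\frac{\tau_{n-p}\tau_{n+p+s}}{\tau_n\tau_{n+s}},\qquad G^s_n=\frac{\tau_{n+p}\tau_{n+s-p}}{\tau_n\tau_{n+s}}.
\]

\begin{lemma}\label{Lint}
The quantity
\[
H_n=\sum_{l=0}^{r-1}\left(\gamma F^q_{n+l}+\alpha\beta G^q_{n+l}\right)+\sum_{l=0}^{q-1}\left(\beta F^r_{n+l}+\alpha\gamma G^r_{n+l}\right)
\]
does not depend on $n$.
\end{lemma}
\begin{proof}
Write (\ref{GR}) as $W_0=\alpha W_1+\beta W_2+\gamma W_3$, and let $W_0',\ldots,W_3'$ be the same four products with $n-p$ in place of $n$. Then $\tau_n\tau_{n+q}\tau_{n+r}\tau_{n+q+r}(H_{n+1}-H_n)$ equals
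\begin{align*}
&\gamma(W_0W_3'-W_3W_0')+\alpha\beta(W_2W_1'-W_1W_2')+\beta(W_0W_2'-W_2W_0')+\alpha\gamma(W_3W_1'-W_1W_3')\\
&\qquad=(W_0-\alpha W_1)(\beta W_2'+\gamma W_3')-(W_0'-\alpha W_1')(\beta W_2+\gamma W_3)=0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{Tper}
For every integer solution of (\ref{trop}), the sequences $A^s$, $s\in I$, are periodic, and $t_n$ is a quasi-polynomial of degree at most two. The recurrence (\ref{GRP}), (\ref{coef}) has periodic coefficients and the Laurent property.
\end{theorem}
\begin{proof}
Let $h$ be the pole order of $H_n$, and put $D=(T^p-1)(T^{p+r}-1)t$. Then $D_n$ is the pole order of $F^r_{n+p}$, so $D_n\leq h$ for all $n$ by Lemma \ref{Lint}. With $E_a=1+T+\cdots+T^{a-1}$ we have
\[
E_pE_{p+r}A^s=E_sE_{k-s}D .
\]
For $s\in I$ the left side at $n$ is a sum of non-negative terms, one of which is $A^s_n$. Therefore $0\leq A^s_n\leq s(k-s)h$.

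Let $g$ be the monic greatest common divisor of the polynomials $(T^s-1)(T^{k-s}-1)$, $s\in I$, and let $\rho_s$ be their quotients by $g$. The $\rho_s$ are monic integer polynomials with the same degree $\delta\geq1$ and the same constant term $\pm1$. The integer sequence $w=g(T)t$ satisfies $\rho_s(T)w=A^s$. Since the $\rho_s$ generate the unit ideal of $\mathbb Q[T]$, the sequence $w$ is bounded. The equation $\min_s\rho_s(T)w=0$ expresses $w_{n+\delta}\pm w_n$ as a function of $w_{n+1},\ldots,w_{n+\delta-1}$, so it defines a bijection of $\Z^\delta$. A bounded orbit of such a bijection is periodic. Thus $w$ and the $A^s$ are periodic. It follows that $(T^P-1)^3t=0$ for some $P\geq1$, which is the claim on $t_n$.

Finally, multiply the initial monomials by new variables $y_0,\ldots,y_{k-1}$. By (\ref{trop}) this leaves all $t_n(i)$ unchanged. So $\tau_n\prod_if_i^{t_n(i)}$ solves (\ref{GRP}) with initial values $y_0,\ldots,y_{k-1}$. It is a Laurent polynomial in these and a polynomial in the $f_i$.
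\end{proof}

\subsection{The period and the denominators}
Now let $\gamma\neq0$, and take $\tau_0,\ldots,\tau_{k-1}$ themselves as the variables. Let $t_n$ be the pole order along $\tau_0=0$, so that $t_0=-1$, $t_1=\cdots=t_{k-1}=0$ and $t_k=1$. The sets $\{p,k-p\}$ and $\{q,k-q\}$ are disjoint, so $t_0$ never occurs in all the sums on the right of (\ref{trop}). Iterating backwards therefore gives $t_n=0$ for $-k<n<0$. Consequently $t_{-n}=t_n$ for all $n$, and the pole order of $\tau_n$ along $\tau_i=0$ is $t_{n-i}$.

We pass to the star--triangle form of the recurrence, cf.\ \cite{Kas}, by setting
\[
X=(T^q-1)(T^r-1)t,\qquad Y=(T^p-1)(T^r-1)t,\qquad Z=(T^p-1)(T^q-1)t .
\]
With $K_n=\max(X_n,Y_n,Z_n)$, equation (\ref{trop}) says that $K_n=t_{n+k}-t_{n+p}-t_{n+q}-t_{n+r}+2t_n$. Hence
\begin{equation}\label{AK}
A^p=K-X,\qquad A^q=K-Y,\qquad A^r=K-Z,
\end{equation}
and
\[
X_{n+p}-X_n=Y_{n+q}-Y_n=Z_{n+r}-Z_n=K_n-X_n-Y_n-Z_n .
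\]
The map $(X_n,Y_n,Z_n)\mapsto(X_{n+p},Y_{n+q},Z_{n+r})$ is an involution which commutes with permutations of the entries. We only need the values
\begin{equation}\label{rules}
(0,0,0)\mapsto(0,0,0),\qquad (0,0,1)\mapsto(0,0,1),\qquad (1,1,0)\leftrightarrow(0,0,-1).
\end{equation}
One may picture three particles that jump with steps $p$, $q$ and $r$. When two of them meet, both are delayed by the step of the third.

\begin{lemma}\label{Lper}
The sequences $X,Y,Z$ have period $\Lambda$, and the sum of $X$ over one period is $M/p$.
\end{lemma}
\begin{proof}
Call $(X_{n+1},\ldots,X_{n+p};\,Y_{n+1},\ldots,Y_{n+q};\,Z_{n+1},\ldots,Z_{n+r})$ the state at time $n$. It determines the states at times $n\pm1$. For $\theta\in\Z$ let $\Sigma_\theta$ be the state with
\[
X_{n+i}=[\,p\mid\theta+i\,],\qquad Y_{n+i}=[\,q\mid\theta+i\,],\qquad Z_{n+i}=[\,r\mid\theta+i\,],
\]
where a bracket is 1 if its statement holds and 0 otherwise. The values $t_{-k},\ldots,t_k$ show that the state is $\Sigma_0$ at time $0$, and $\Sigma_{-1}=\Sigma_{M-1}$ at time $-k-1$. They also give $X_{-k}+\cdots+X_0=1$.

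Suppose that the state at time $n-1$ is $\Sigma_{\theta-1}$, with $0<\theta<M$. If at most one of $p,q,r$ divides $\theta$, then by (\ref{rules}) the state at time $n$ is $\Sigma_\theta$. Otherwise exactly two of them divide $\theta$, say $p$ and $q$. Then $(X_n,Y_n,Z_n)=(1,1,0)$. The only non-zero entries of the state at time $n$ are $Z_{n+r}=-1$ and $Z_{n+i}=1$, where $0<i<r$ and $r\mid\theta+i$. During the next $r$ steps the entry $1$ produces $Z_{n+r+i}=1$, the entry $-1$ produces $X_{n+r+p}=Y_{n+r+q}=1$, and all other new entries vanish. So $\Sigma_\theta$ is reached at time $n+r$, after $r$ extra steps. In every case the sums of $X$, $Y$, $Z$ over the steps from $\Sigma_{\theta-1}$ to $\Sigma_\theta$ are $[p\mid\theta]$, $[q\mid\theta]$, $[r\mid\theta]$.

It follows that the state is $\Sigma_{M-1}$ at time
\[
M-1+p\Big(\frac{M}{\lcm(q,r)}-1\Big)+q\Big(\frac{M}{\lcm(p,r)}-1\Big)+r\Big(\frac{M}{\lcm(p,q)}-1\Big)=\Lambda-k-1 .
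\]
This is also the state at time $-k-1$, so $\Lambda$ is a period. The sum of $X_n$ over $-k\leq n\leq\Lambda-k-1$ is $1+(M/p-1)$.
\end{proof}

Equations (\ref{coef}) and (\ref{AK}) now give the following.

\begin{theorem}\label{TLam}
Let $\gamma\neq0$. The polynomials $c_n=\tau_n\prod_{i=0}^{k-1}\tau_i^{t_{n-i}}$ satisfy (\ref{GRP}) with unit initial values and coefficients
\[
\alpha_n=\alpha\prod_{i=0}^{k-1}\tau_i^{K_{n-i}-X_{n-i}},\qquad
\beta_n=\beta\prod_{i=0}^{k-1}\tau_i^{K_{n-i}-Y_{n-i}},\qquad
\gamma_n=\gamma\prod_{i=0}^{k-1}\tau_i^{K_{n-i}-Z_{n-i}},
\]
which have the period $\Lambda$ given by (\ref{Lam}).
\end{theorem}

For $p<q<r$ the next statement is the conjecture of \cite{Can}.

\begin{corollary}
Let $\gamma\neq0$ and $\gcd(p,q,r)=1$, and put
\[
\Omega=pqr+p^2\gcd(q,r)+q^2\gcd(p,r)+r^2\gcd(p,q).
\]
Then $t_n-n^2/(2\Omega)$ is periodic with period $\Omega$.
\end{corollary}
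\begin{proof}
Note that $\Omega=\Lambda\,pqr/M$ is a multiple of $\Lambda$. By Lemma \ref{Lper}, $t$ is annihilated by $(T^\Lambda-1)\tilde g(T)$, where $\tilde g$ is the greatest common divisor of the three polynomials defining $X,Y,Z$. The root $1$ of $\tilde g$ is double. Any other root $\omega$ satisfies exactly two of $\omega^p=1$, $\omega^q=1$, $\omega^r=1$, say the first two, and so it is simple. Its order divides $d=\gcd(p,q)$, which divides $\Omega$. Moreover $\Lambda\equiv rM/\lcm(p,q)$ modulo $d$, and this number divides $r^2$, which is prime to $d$. So $\omega^\Lambda\neq1$.

Thus $(T^\Lambda-1)\tilde g$ has a triple root $1$, and its other roots are simple $\Omega$-th roots of unity. Hence $t_n=\kappa_2n^2+\kappa_1n$ plus a sequence of period $\Omega$. Since $t$ is even, $\kappa_1=0$. The mean of $X$ is $2\kappa_2qr$, and by Lemma \ref{Lper} it equals $M/(p\Lambda)=qr/\Omega$.
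\end{proof}

\section{From finite singularity patterns to Laurent recurrences}\label{SGEN}
Hone \cite{Hon} proposed that confined singularities should always lead to a Laurent recurrence, cf.\ \cite{HK,Via,HHKQ}. We prove this for a class of recurrences with one family of divisors. The irreducibility argument is of the kind used in \cite{KMMT}.

Let $R$ be a unique factorisation domain and $\cL=R[u_1^{\pm1},\ldots,u_N^{\pm1}]$. Let (\ref{rec}) be birational, so that $\sigma:u_n\mapsto u_{n+1}$ is an automorphism of the fraction field of $\cL$. We assume that {\em $u_0$ and $u_{N+1}$ are prime elements of $\cL$}. Monomials may have negative exponents, and $\ord_g$ is the multiplicity of a prime $g$.

Let $z_{N+1}$ be the polynomial left after removing the monomial factor from $u_{N+1}$. For $n>N$ we have $\sigma(z_n)\in\cL[z_{N+1}^{-1}]$, and we define $z_{n+1}$ recursively as the polynomial left after removing from $\sigma(z_n)$ all powers of $u_1,\ldots,u_N,z_{N+1}$. We put $z_n=1$ for $n\leq N$, and
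\[
e_i=\ord_{z_{N+1}}(u_{N+1+i}),\qquad \mu_n(\lambda)=\prod_{j=1}^N\lambda_j^{\ord_{u_j}(u_n)} .
\]
The sequence $e_0=1,e_1,e_2,\ldots$ is the singularity pattern.

\begin{lemma}\label{Lfac}
For all $n\geq1$,
\begin{equation}\label{gfac}
u_n=\mu_n(u_1,\ldots,u_N)\prod_{i\geq0}z_{n-i}^{e_i}.
\end{equation}
If none of $z_{N+1},\ldots,z_{n-1}$ is associated to $u_0$ in $\cL$, then $z_{N+1},\ldots,z_n$ are pairwise non-associated primes of $R[u_1,\ldots,u_N]$.
\end{lemma}
\begin{proof}
Both claims are clear for $n\leq N+1$, and we use induction. Applying $\sigma$ to (\ref{gfac}) writes $u_{n+1}$ as $\prod_{i<n-N}z_{n+1-i}^{e_i}$ times a monomial in $u_1,\ldots,u_N,z_{N+1}$. None of these $N+1$ primes divides $z_{N+2},\ldots,z_{n+1}$, so the monomial is $\mu_{n+1}z_{N+1}^{e_{n-N}}$.

The map $\sigma$ is an isomorphism from $\cL[u_0^{-1}]$ onto $\cL[z_{N+1}^{-1}]$. By induction and the hypothesis, $z_{N+1},\ldots,z_{n-1}$ are non-associated primes of the first ring. So $z_{N+2},\ldots,z_n$ are non-associated primes of the second. They are polynomials divisible by none of $u_1,\ldots,u_N,z_{N+1}$, which gives the second claim.
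\end{proof}

Suppose that $e_i=0$ for $i>\ell$, and let $\lambda_1,\ldots,\lambda_N$ be new indeterminates. Require that
\begin{equation}\label{Un}
U_n=\mu_n(\lambda)\prod_{i=0}^{\ell}y_{n-i}^{e_i},\qquad n\geq1,
\end{equation}
satisfies (\ref{rec}). As $e_0=1$, this is a rational recurrence for $y_n$, with initial values $y_{1-\ell},\ldots,y_N$. For $\lambda_j=u_j$ and unit initial values its solution is $z_n$.

\begin{theorem}\label{Tgen}
If $e_i=0$ for $i>\ell$, then $y_n\in R[\lambda_1,\ldots,\lambda_N][y_{1-\ell}^{\pm1},\ldots,y_N^{\pm1}]$ for all $n>N$.
\end{theorem}
\begin{proof}
For $1\leq j\leq N$ we have $U_j=\lambda_jb_j$, where $b_j$ is a monomial in the initial values. These $U_j$ are algebraically independent, so they may be substituted for the $u_j$ in (\ref{gfac}). Put $g_n=y_n/z_n(U_1,\ldots,U_N)$. Comparing (\ref{gfac}) with (\ref{Un}) gives $\prod_ig_{n-i}^{e_i}=\mu_n(b_1,\ldots,b_N)$. Since $e_0=1$ and $g_n=y_n$ for $n\leq N$, every $g_n$ is a monomial in the initial values. Therefore $y_n=g_n\,z_n(\lambda_1b_1,\ldots,\lambda_Nb_N)$ lies in the stated ring.
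\end{proof}

\section{From the DTKQ-$N$ equation to a periodic Laurent recurrence of order $N+3$}\label{SD}
Let $N\geq2$, let $R$ be a unique factorisation domain of characteristic zero, and let $\alpha,\beta\in R$ with $\alpha\neq0$. The parameters may thus be indeterminates or numbers, and $\beta=0$ is allowed. Put
\[
S_n=u_n+\cdots+u_{n+N-1}+\beta,\qquad P_n=u_n\cdots u_{n+N-1},\qquad Q_n=S_nP_n .
\]
Equation (\ref{DTKQ}) gives $u_{N+1}=z_{N+1}/(u_2\cdots u_N)$ and $u_0=\bar z/(u_1\cdots u_{N-1})$, where
\[
z_{N+1}=\alpha-u_2\cdots u_NS_1,\qquad \bar z=\alpha-u_1\cdots u_{N-1}S_1 .
\]
These polynomials are linear in $u_1$ and in $u_N$ respectively, with coprime coefficients. So they are prime, and section \ref{SGEN} applies.

\subsection{The multiplicities of the initial values}
With $\Pi_n=u_{n+1}\cdots u_{n+N-1}$, equation (\ref{DTKQ}) can be written both as $S_{n+1}\Pi_n=\alpha-P_n$ and as $S_n\Pi_n=\alpha-P_{n+1}$. Hence
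\[
\Gamma=S_nS_{n+1}\Pi_n=S_n(\alpha-P_n)=S_{n+1}(\alpha-P_{n+1})
\]
is an integral, cf.\ \cite{DTKQ,HKQ}, and
\begin{equation}\label{SQ}
\Gamma u_n=S_{n+1}Q_n,\qquad \Gamma u_{n+N}=S_nQ_{n+1},\qquad Q_n=\alpha S_n-\Gamma .
\end{equation}
Write $v_j=\ord_{u_j}$. We fix $j$ and put $x_n=v_j(u_n)$, $s_n=v_j(S_n)$, $w_n=v_j(Q_n)$. Then $s_1=0$, $w_1=1$ and $v_j(\Gamma)=0$, so that
\begin{equation}\label{xsw}
x_n=s_{n+1}+w_n,\qquad x_{n+N}=s_n+w_{n+1}.
\end{equation}

When $s_n=0$, cancellation may occur in $\alpha S_n-\Gamma$, and an ultra-discrete limit cannot detect it. We control it by means of the invariant volume form. Let $g_1,\ldots,g_N$ be polynomials in $u_n,\ldots,u_{n+N-1}$, with Jacobian determinant $J\neq0$ in these variables. Then
\begin{equation}\label{jac}
v_j(g_1\cdots g_N)\leq 1+v_j(J).
\end{equation}
Indeed, each step of (\ref{DTKQ}) has Jacobian $\pm1$. So $\pm J/(g_1\cdots g_N)$ is the determinant of the matrix with entries $g_l^{-1}\partial g_l/\partial u_i$, $1\leq l,i\leq N$. These entries have $v_j\geq0$ for $i\neq j$, and $v_j\geq-1$ for $i=j$.

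\begin{lemma}\label{Lrules}
(a) If $s_n\neq0$, or if one of $x_n,\ldots,x_{n+N-2}$ is negative, then $w_n=\min(s_n,0)$.

(b) If $s_n=0$ and $x_n,\ldots,x_{n+N-2}$ are non-negative with sum $1$, then $w_n=1$.
\end{lemma}
\begin{proof}
For $s_n\neq0$ use the last equation of (\ref{SQ}). Let $s_n=0$, so that $w_n\geq0$ by the same equation. Apply (\ref{jac}) to $u_n,\ldots,u_{n+N-1}$ with one entry $u_i$ replaced by $S_n$. This gives $w_n\leq1+x_i$, which proves (a). In case (b), $s_n=0$ forces $x_{n+N-1}\geq0$, so $w_n=v_j(P_n)\geq1$. The reverse inequality is (\ref{jac}) applied to $u_n,\ldots,u_{n+N-1}$.
\end{proof}

\begin{lemma}\label{Lpat}
Let $2\leq j\leq N$, $m=N+1-j$ and $L=mN+2$. Then
\begin{equation}\label{pat}
\sum_{n=1}^{L}v_j(u_n)\,\xi^n=\xi^j+(\xi^2+\xi^j)\sum_{i=1}^{m-1}\xi^{i(N+1)}-(\xi+\xi^2)\sum_{i=1}^{m}\xi^{iN},
\end{equation}
and $v_j(\sigma^Lf)=v_m(f)$ for every non-zero rational function $f$.
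\end{lemma}
\begin{proof}
Put
\[
A=(\xi^2+\xi^j)\sum_{i=0}^{m-1}\xi^{i(N+1)},\qquad B=\sum_{i=0}^m\xi^{iN}.
\]
The right side of (\ref{pat}) is $\Phi=A+\xi-(\xi+\xi^2)B$. We claim that
\begin{equation}\label{cand}
\sum_{n=1}^{L+N}x_n\xi^n=\Phi+\xi^{L+m},\qquad
\sum_{n=1}^{L+1}s_n\xi^n=\xi A-\xi^2B,\qquad
\sum_{n=1}^{L+1}w_n\xi^n=\xi+\xi^{L+1}-\xi^2B .
\end{equation}
Given $s_n$, $w_n$ and $x_n,\ldots,x_{n+N-1}$, the first equation of (\ref{xsw}) determines $s_{n+1}$. Lemma \ref{Lrules}, if it applies, then determines $w_{n+1}$, and the second equation determines $x_{n+N}$. The values in (\ref{cand}) are correct for $s_1$, $w_1$ and $x_1,\ldots,x_N$. So it suffices to check that they satisfy (\ref{xsw}) for $1\leq n\leq L$, and that each of $w_2,\ldots,w_{L+1}$ is the value prescribed by Lemma \ref{Lrules}.

The two equations (\ref{xsw}) amount to
\[
\Phi=(A-\xi B)+(\xi-\xi^2B),\qquad \Phi+\xi^{L+m}=\xi^j+\xi^N\big(\xi A-\xi^2B+\xi^L-\xi B\big).
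\]
The first is immediate. The second follows from
\[
\xi^{N+1}A=A+\xi^{L+m}+\xi^{L+N-1}-\xi^2-\xi^j,\qquad \xi^NB=B+\xi^{L+N-2}-1 .
\]
The exponents in $\xi A$ are at most $L-1$ and have the form $iN+a$ with $3\leq a\leq N+1$. None of them occurs in $\xi^2B$, so (\ref{cand}) has $w_n=\min(s_n,0)$ for $2\leq n\leq L$. Part (a) of Lemma \ref{Lrules} applies at $n=2$, since $s_2=-1$. It applies for $3\leq n\leq L$, since one of $n,\ldots,n+N-2$ then equals $iN+1$ or $iN+2$ with $1\leq i\leq m$, where $x$ is $-1$. Part (b) applies at $n=L+1$, since $s_{L+1}=0$ and $m\leq N-1$. This proves (\ref{cand}) and hence (\ref{pat}).

By (\ref{cand}), the valuation $v'=v_j\circ\sigma^L$ has $v'(u_m)=1$, and $v'(u_i)=0$ for the other initial values. To conclude that $v'=v_m$ we must show that $v'(g)=0$ for every non-zero polynomial $g$ in these other variables. Take a counterexample $g$ of least degree. It is not constant, so some $\partial g/\partial u_i$ is non-zero, and by minimality $v'(\partial g/\partial u_i)=0$. Apply (\ref{jac}) to $u_{L+1},\ldots,u_{L+N}$ with $u_{L+i}$ replaced by $\sigma^Lg$. This gives $1+v'(g)\leq1$, a contradiction.
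\end{proof}

For $1<j<N$ and $n\in\Z$ we set $\zeta^j_n=v_j(u_n)$.

\begin{corollary}\label{Cz}
The sequence $\zeta^j$ has period $N^2+N+4$. One period consists of the block of coefficients (\ref{pat}) for $j$, followed by the block for $N+1-j$. The sum over a period is $-2$, and $\zeta^j_{N+1}+\cdots+\zeta^j_n\leq0$ for all $n>N$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{Lpat} to $j$ and then to $m$. The two blocks have total length $(mN+2)+(jN+2)=N^2+N+4$, and each has sum $-1$. In (\ref{pat}) the two positive terms with index $i$ come after the two negative terms with index $i$. So all partial sums $\zeta^j_1+\cdots+\zeta^j_n$ are at most $1$, and for $n=N$ the sum equals $1$.
\end{proof}

For $N=3$ and $j=2$ both blocks are $0,1,0,-1,-1,2,-1,-1$, which proves the conjecture of \cite{HK}. In general, a run of $N$ non-negative terms occurs only at the start of a block, and the runs in the two blocks differ unless $2j=N+1$. So for $N\geq4$ the least period of $\epsilon_n$ is $N^2+N+4$.

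\subsection{Factorisation and a strong Laurent property}
Let $\deg f$ be the total degree in $u_1,\ldots,u_N$ of the numerator of $f$ minus that of its denominator. We have
\begin{equation}\label{deg1}
\deg u_n=1\qquad\text{for all }n\geq1 .
\end{equation}
Indeed, by induction $u_n+\cdots+u_{n+N}=\alpha/\Pi_n-\beta$ has degree at most $0$. So the leading forms of the $u_n$ run periodically through $u_1,\ldots,u_N,-(u_1+\cdots+u_N)$.

\begin{theorem}\label{Tfac}
The singularity pattern of (\ref{DTKQ}) is $1,-1,-1,1,0,0,\ldots$, and the $z_n$ with $n>N$ are pairwise non-associated irreducible polynomials, none of which is divisible by a variable. If we reset the initial values to
\begin{equation}\label{init}
z_{-2}=u_1,\qquad z_{-1}=\cdots=z_{N-1}=1,\qquad z_N=u_N,
\end{equation}
then (\ref{fac}) and (\ref{ZR}) hold for all $n\geq1$.
\end{theorem}
\begin{proof}
Until the last step we keep $z_n=1$ for $n\leq N$. The map $\sigma$ takes $R[u_1^{\pm1},\ldots,u_{N-1}^{\pm1},u_N]$ isomorphically onto $R[u_1,u_2^{\pm1},\ldots,u_N^{\pm1}]$, and sends the primes $u_N,u_0$ to $u_{N+1},u_1$. Hence
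\[
e_i=v_N(u_{N+i}),\qquad v_1(u_{n+1})=\ord_{\bar z}(u_n).
\]
Lemma \ref{Lpat} with $j=N$ gives $(e_0,e_1,e_2)=(1,-1,-1)$, and $e_i=v_1(u_{i-2})$ for $i\geq3$. In particular $e_3=1$.

Suppose that some $z_n$ is associated to $\bar z$, and let $n_0$ be the least such index. By inspection $n_0\neq N+1$. Lemma \ref{Lfac} gives $\ord_{\bar z}(u_n)=0$ for $1\leq n<n_0$. So $v_1(u_n)=0$ for $2\leq n\leq n_0$, and $e_i=0$ for $4\leq i\leq n_0+2$. Put $d_n=\deg z_n$. Taking degrees in (\ref{gfac}), using (\ref{deg1}) and summing, we get
\[
d_n-d_{n-2}=n-N-\sum_{j=2}^N\ \sum_{i=N+1}^nv_j(u_i),\qquad N<n\leq n_0 .
\]
Each inner sum is at most $0$, by Corollary \ref{Cz} for $j<N$ and by the values of the $e_i$ for $j=N$. So $d_n>d_{n-2}$. By (\ref{pat}) the same formula gives $d_{N+1}=N$ and $d_{N+2}=2N$. Therefore $d_{n_0}>N=\deg\bar z$, which is a contradiction.

Hence Lemma \ref{Lfac} gives the claim on irreducibility, $e_i=0$ for all $i\geq4$, and $v_1(u_n)=0$ for all $n\geq2$. With $e_i=0$ for $i<0$ we obtain
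\begin{equation}\label{mu}
\mu_n(\lambda)=\lambda_1^{[n=1]}\,\lambda_N^{e_{n-N}}\prod_{j=2}^{N-1}\lambda_j^{\zeta^j_n},\qquad n\geq1 .
\end{equation}
The choice (\ref{init}) absorbs the powers of $u_1$ and $u_N$ in (\ref{gfac}), which gives (\ref{fac}). Substituting (\ref{fac}) in (\ref{DTKQ}), where the product telescopes, gives (\ref{ZR}).
\end{proof}

For $N=2,3$ and $\beta=0$, equation (\ref{ZR}) is equivalent to the recurrences found in \cite{HK}. Its coefficients contain negative powers of $u_2,\ldots,u_{N-1}$, and two of the initial values (\ref{init}) are not units. The next theorem shows that neither of these produces a denominator.

\begin{theorem}\label{Tstrong}
Let $y_n$ solve (\ref{ZR}), for $n\geq1$, with $\epsilon_n=\prod_{j=2}^{N-1}\lambda_j^{\zeta^j_n}$ and with indeterminate initial values $y_{-2},\ldots,y_N$. Then
\[
y_n\in R\big[\lambda_2,\ldots,\lambda_{N-1},\,y_{-2},\,y_N\big]\big[y_{-1}^{\pm1},\ldots,y_{N-1}^{\pm1}\big]\qquad\text{for all }n>N .
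\]
\end{theorem}
\begin{proof}
Theorem \ref{Tgen} applies with $\ell=3$, and its recurrence reduces to ours for $\lambda_1=\lambda_N=1$. By (\ref{mu}), the variables $\lambda_1,y_{-2},\lambda_N,y_N$ enter (\ref{Un}) only through the products $\lambda_1y_{-2}$ and $\lambda_Ny_N$. The same is then true of $y_n$ for $n>N$. As $y_n$ is a polynomial in all the $\lambda_j$, it is also a polynomial in $y_{-2}$ and $y_N$.
\end{proof}

The inverted initial values are exactly those which equal $1$ in (\ref{init}). So this Laurent property implies that the $z_n$ are polynomials, as was asked for in \cite{HK}. Setting all $\lambda_j=1$ recovers the Laurent property of the autonomous recurrence of \cite{HKQ}.

\subsection{The degrees of the iterates}
Let $D_n$ be the larger of the degrees of the numerator and denominator of $u_n$ in lowest terms, and put $\varphi_n=1-\sum_{j=2}^{N-1}\zeta^j_n$.

\begin{theorem}
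For all $n\geq1$,
\[
D_n=1+\sum_{i=N}^{n-1}(n-i)\varphi_i+\sum_{j=2}^{N-1}\max(-\zeta^j_n,0)
=\frac{N(N+3)}{2(N^2+N+4)}\Big(n-\frac{N+1}{2}\Big)^2+\psi_n ,
\]
where $\psi_n$ has period $N^2+N+4$.
\end{theorem}
\begin{proof}
We use the initial values (\ref{init}) and put $a_n=\deg(z_{n-1}z_{n-2})$. By Theorem \ref{Tfac} nothing cancels in (\ref{fac}), so (\ref{deg1}) gives $D_n=1+a_n+\sum_j\max(-\zeta^j_n,0)$. Taking degrees in (\ref{fac}) gives $a_{n+1}-2a_n+a_{n-1}=\varphi_n$ for $n\geq2$, with $a_1=\cdots=a_N=0$. This proves the first formula.

Extend $a_n$ to all $n\in\Z$ by the same recurrence. By Corollary \ref{Cz}, $a_n=\kappa_2n^2+\kappa_1n$ plus a sequence of period $N^2+N+4$. Here $2\kappa_2$ is the mean of $\varphi$, that is,
\[
2\kappa_2=1+\frac{2(N-2)}{N^2+N+4}=\frac{N(N+3)}{N^2+N+4}.
\]
Equation (\ref{DTKQ}) is invariant under $u_n\mapsto u_{N+1-n}$, so $\zeta^j_{N+1-n}=\zeta^{N+1-j}_n$ and $\varphi_{N+1-n}=\varphi_n$. Hence $a_{N+1-n}=a_n$, which forces $\kappa_1=-(N+1)\kappa_2$.
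\end{proof}

\end{document}
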